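\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[Two-weight Bergman commutators]{A short proof of the two-weight theorem
for Bergman projection commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Li and Wagner which characterizes
the two-weight boundedness of Bergman projection commutators with analytic
symbols. For the upper bound, we dominate the kernel of the commutator by the
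kernel of $P_\alpha^+\nu P_\alpha^+$, where $\nu$ is the Bloom weight. For the
lower bound, we use one test function for each Carleson box, chosen
independently of the symbol. The only non-elementary input is the one-weight
theorem of B\'ekoll\'e and Bonami. The same two estimates give the
characterization of compactness, and a characterization of boundedness for
non-analytic symbols.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>-1$ and put $s:=2+\alpha$. We equip the upper half plane $\R^2_+$
with the measure $dA_\alpha(z):=\frac{\alpha+1}{\pi}(2\im z)^\alpha\,dA(z)$,
where $dA$ is area measure. The \emph{Bergman projection} and its positive
counterpart are
\[
P_\alpha f(z):=\int_{\R^2_+}\frac{i^s f(w)}{(z-\overline w)^s}\,dA_\alpha(w),
\qquad
P^+_\alpha f(z):=\int_{\R^2_+}\frac{f(w)}{|z-\overline w|^s}\,dA_\alpha(w),
\]
with principal branches. The letter $T$ will always stand for either of these
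operators, and $K$ for its kernel. In both cases
\[
|K(z,w)|=k(z,w):=|z-\overline w|^{-s}.
\]
If $b$ is integrable on compact subsets of $\R^2_+$, and $f$ is bounded with
compact support in $\R^2_+$, then
\[
[b,T]f(z):=b(z)Tf(z)-T(bf)(z)
=\int_{\R^2_+}\big(b(z)-b(w)\big)K(z,w)f(w)\,dA_\alpha(w).
\]
Operator norms of $[b,T]$ are computed on such functions $f$, which are dense
in all the spaces considered below.

This paper concerns the action of $[b,T]$ between two different weighted
spaces. For singular integrals the subject began with Bloom \cite{Bloom}, and
the following developments are the most relevant here:
\begin{itemize}
\item \emph{upper bounds}, by Holmes, Lacey and Wick \cite{HoLW}, and through
sparse domination by Lerner, Ombrosi and Rivera-R\'ios \cite{LOR};
\item \emph{lower bounds} for complex-valued symbols, through approximate weak
factorization by Hyt\"onen \cite{Hyt}, and through complex medians by Wei and
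Zhang \cite{WZ}, Hyt\"onen and Wu \cite{HW}, and J.~Li and K.~Li \cite{LL};
\item \emph{compactness}, by Lacey and Li \cite{LaLi}.
\end{itemize}
For the Bergman projection, the corresponding results are:
\begin{itemize}
\item the \emph{unweighted} theory of Axler \cite{Axler}, of B\'ekoll\'e,
Berger, Coburn and Zhu \cite{BBCZ}, and of Zhu \cite{Zhu};
\item the \emph{two-weight} theory of Hu, Li and Wagner \cite{HLW}.
\end{itemize}
Our purpose is to prove the main results of \cite{HLW} on $\R^2_+$ by a more
direct argument.

We need some definitions. Let $\calD=\calD^1\cup\calD^2$ be the union of two
adjacent dyadic systems on $\R$. Thus there is a constant $\kappa$ such that
every bounded interval $J$ lies in some $I\in\calD$ with $|I|\le\kappa|J|$. For
a bounded interval $I$, the \emph{Carleson box} and its upper half are
\[
Q_I:=I\times(0,|I|),\qquad Q_I^{up}:=I\times(|I|/2,|I|),
\]
and $c_I$ is the center of $Q_I$. Note that $A_\alpha(Q_I)=2^\alpha|I|^s/\pi$.
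We write $\avg{f}_E$ for the $dA_\alpha$-average of $f$ over $E$. For a weight
$\sigma$, we set $\sigma(E):=\int_E\sigma\,dA_\alpha$ and
$L^2(\sigma):=L^2(\R^2_+,\sigma\,dA_\alpha)$.

\begin{defn}
A weight $\sigma$ is in the \emph{B\'ekoll\'e--Bonami class} $\calB_2$ if
\[
[\sigma]_{\calB_2}:=\sup_{I\in\calD}\avg{\sigma}_{Q_I}\avg{\sigma^{-1}}_{Q_I}
<\infty .
\]
\end{defn}

Taking the supremum over all intervals changes it by at most the factor
$\kappa^{2s}$.

\begin{defn}
Given a weight $\nu$ and a function $b$, put
\[
\Omega(I):=\frac1{\nu(Q_I)}\int_{Q_I}\big|b-\avg{b}_{Q_I}\big|\,dA_\alpha,
\qquad \|b\|_{\BMO_\nu}:=\sup_{I\in\calD}\Omega(I),
\]
where $\Omega(I):=\infty$ if $b$ is not integrable on $Q_I$. The space
$\mathrm{BMOA}_\nu$ consists of the holomorphic $b$ with
$\|b\|_{\BMO_\nu}<\infty$. Such a function is in $\mathrm{VMOA}_\nu$ if
$\Omega(I)\to0$ both as $|I|\to0$ and as $|c_I|\to\infty$.
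\end{defn}

The main theorem is \cite[Theorem 1.4]{HLW}, here with explicit dependence on
the weights.

\begin{thm}\label{bounded}
Let $\mu,\lambda\in\calB_2$ and $\nu:=\mu^{1/2}\lambda^{-1/2}$, let $b$ be
holomorphic on $\R^2_+$, and let $T\in\{P_\alpha,P_\alpha^+\}$. Then
$[b,T]\colon L^2(\mu)\to L^2(\lambda)$ is bounded if and only if
$b\in\mathrm{BMOA}_\nu$. More precisely,
\[
\big([\mu]_{\calB_2}[\lambda]_{\calB_2}\big)^{-1/2}\|b\|_{\BMO_\nu}
\lesssim\|[b,T]\|_{L^2(\mu)\to L^2(\lambda)}
\lesssim[\mu]_{\calB_2}[\lambda]_{\calB_2}\|b\|_{\BMO_\nu}.
\]
\end{thm}

Its companion for compactness is \cite[Theorem 1.6]{HLW}.

\begin{thm}\label{compact}
In the setting of Theorem \ref{bounded},
$[b,T]\colon L^2(\mu)\to L^2(\lambda)$ is compact if and only if
$b\in\mathrm{VMOA}_\nu$.
\end{thm}

The method also applies to non-analytic symbols. Let $2I$ be the concentric
double of $I$, and let $W_I:=2I\times(|I|/4,2|I|)$, so that
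$Q_I^{up}\subset W_I\subset Q_{2I}$. For $E=Q_I$ or $E=W_I$, define
\[
N(E)^2:=\inf_{a\in\C}\left(\frac1{\mu(E)}\int_E|b-a|^2\lambda\,dA_\alpha
+\frac1{\lambda^{-1}(E)}\int_E|b-a|^2\mu^{-1}\,dA_\alpha\right).
\]

\begin{thm}\label{general}
Let $\mu,\lambda\in\calB_2$, and let $b$ be integrable on compact subsets of
$\R^2_+$. Then, with suprema over all intervals,
\[
\|[b,T]\|_{L^2(\mu)\to L^2(\lambda)}\simeq\sup_I N(Q_I)\simeq\sup_I N(W_I).
\]
\end{thm}

A weight $\sigma$ has \emph{bounded hyperbolic oscillation} \cite{APR} if
$\sigma(z)\le C_\sigma\sigma(w)$ whenever $z,w$ lie in a common $Q_I^{up}$. Put
\[
\|b\|_{\BMO^2}^2:=\sup_{I\in\calD}\,\inf_{a\in\C}\frac1{A(Q_I)}
\int_{Q_I}|b-a|^2\,dA .
\]

\begin{cor}\label{oneweight}
For every $\sigma\in\calB_2$ we have
$\|b\|_{\BMO^2}\lesssim\|[b,T]\|_{L^2(\sigma)\to L^2(\sigma)}$. The reverse
inequality holds if $\sigma$ has bounded hyperbolic oscillation, but not for
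all $\sigma\in\calB_2$.
\end{cor}

For $T=P_\alpha$, the second sentence is \cite[Theorem 1.12]{HLW}. The first
answers the question in \cite[Remark 1.13]{HLW}.

In \cite{HLW}, the upper bound of Theorem \ref{bounded} passes through two
sparse commutator forms, a dyadic maximal function, doubling of $\nu$ and
duality. The lower bound uses the complex median lemma of \cite{WZ}, four pairs
of test sets depending on $b$, and estimates for the phases of the symbol and
the kernel. We replace these steps by two pointwise inequalities, each of which
treats $P_\alpha$ and $P_\alpha^+$ at once.
\begin{itemize}
\item Integrating $b'$ along two line segments gives
\[
|[b,T]f|\lesssim\|b\|_{\BMO_\nu}\,P_\alpha^+\big(\nu P_\alpha^+|f|\big).
\]
The idea of majorizing a commutator by two positive operators with $\nu$
between them comes from \cite{LOR}, and is used in dyadic form in \cite{HLW}.
Integration of $b'$ along a path is the classical way to estimate a Bloch
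function, and it takes the place of the chain of boxes in
\cite[Lemma 2.3]{HLW}.
\item On $Q_I$, the oscillation of $b$ is controlled pointwise by
$[b,T]\one_{D_I}$ and its average, where $D_I$ is a small disc at the center of
$Q_I$. The idea of freezing the kernel and absorbing the error is that of
\cite{Hyt}. The closest argument we know is \cite[Section 3.1]{LL}, where an
indicator function handles one of several cases. Since the Bergman kernel has
no singularity on the diagonal, we can evaluate the commutator on the support
of the test function, and no cases arise.
\end{itemize}

Theorem \ref{bounded} is proved in Section \ref{s:2}, which can be read on its
own. Section \ref{s:3} treats compactness, and Section \ref{s:4} treats
non-analytic symbols. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if
also $Y\lesssim X$. The constant $C$ depends only on $\alpha$ and $\kappa$,
except in Theorem \ref{general}, Corollary \ref{oneweight} and Section
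\ref{s:4}, where it may also depend on the weights. The Euclidean disc with
center $z$ and radius $r$ is denoted by $D(z,r)$.

\section{Proof of Theorem \ref{bounded}}\label{s:2}

The only result we quote is the classical one-weight theorem of B\'ekoll\'e and
Bonami \cite{BB}, with the constant found by Pott and Reguera. The proof in
\cite{HLW} also relies on this estimate, in its dyadic form.

\begin{thm}[{\cite[Theorem 1.5]{PR}}]\label{BB}
If $\sigma\in\calB_2$, then
$\|P_\alpha^+f\|_{L^2(\sigma)}\lesssim[\sigma]_{\calB_2}\|f\|_{L^2(\sigma)}$
for all $f\in L^2(\sigma)$.
\end{thm}

\subsection{Two pointwise estimates}

We state the first estimate for a general measure, which costs nothing and will
be useful for compactness.

\begin{lem}\label{upper}
Let $b$ be holomorphic on $\R^2_+$, and let $\rho$ be a positive measure,
finite on Carleson boxes, such that
$\int_{Q_I}|b-\avg{b}_{Q_I}|\,dA_\alpha\le\rho(Q_I)$ for all $I\in\calD$. Then
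\begin{equation}\label{kernel}
|b(z)-b(w)|\,k(z,w)\lesssim\int_{\R^2_+}k(z,\zeta)\,k(\zeta,w)\,d\rho(\zeta),
\qquad z,w\in\R^2_+ .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step I: the derivative.} Given $\xi=x+it\in\R^2_+$, choose $I\in\calD$
containing $(x-t,x+t)$ with $|I|\le2\kappa t$. Then, with $C_0:=4\kappa+1$,
\[
D(\xi,t/2)\subset Q_I\subset\{\zeta:|\xi-\overline\zeta|\le C_0t\}.
\]
We have $dA_\alpha\simeq t^\alpha dA$ on $D(\xi,t/2)$, so Cauchy's estimate for
$b-\avg{b}_{Q_I}$ gives
\begin{equation}\label{grad}
|\nabla b(\xi)|\lesssim\frac1{t^3}\int_{D(\xi,t/2)}\big|b-\avg{b}_{Q_I}\big|\,dA
\lesssim\frac{\rho(\{\zeta:|\xi-\overline\zeta|\le C_0t\})}{t^{s+1}} .
\end{equation}

\emph{Step II: integration.} Put $L:=|z-\overline w|$ and
$p:=\frac{z+w}2+iL$. Since $|z-w|\le L$ and $\im z+\im w\le L$, we have
\[
|p-z|\le\tfrac32L,\qquad \im(p-z)\ge\tfrac12L,\qquad \im p\le2L .
\]
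Parametrize the segment from $z$ to $p$ by the height $t=\im\xi$. Then
$|d\xi|\le3\,dt$ and $|\xi-z|\le3t$. By \eqref{grad} and Tonelli's theorem,
with $C_1:=C_0+3$,
\[
|b(z)-b(p)|
\lesssim\int_0^{2L}\rho(\{\zeta:|z-\overline\zeta|\le C_1t\})\,\frac{dt}{t^{s+1}}
\lesssim\int_{|z-\overline\zeta|\le2C_1L}k(z,\zeta)\,d\rho(\zeta).
\]
In the last integral $|\zeta-\overline w|\le|\zeta-z|+L\le(2C_1+1)L$, and
therefore $k(z,w)\lesssim k(\zeta,w)$. So $|b(z)-b(p)|\,k(z,w)$ is bounded by a
constant times the right side of \eqref{kernel}. By symmetry in $z$ and $w$,
the same is true of $|b(w)-b(p)|\,k(z,w)$.
\end{proof}

For the second estimate, fix $\delta\in(0,\frac14]$, depending only on
$\alpha$, such that $|u^{-s}-1|\le\frac14$ for all complex $u$ with
$|u-1|\le2\delta$. Let $D_I:=D(c_I,\delta|I|)\subset Q_I$.

\begin{lem}\label{lower}
Let $b$ be integrable on compact subsets of $\R^2_+$, let $I$ be an interval,
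and put $h:=[b,T]\one_{D_I}$. Then
\[
\big|b(z)-\avg{b}_{D_I}\big|\lesssim|h(z)|+\avg{|h|}_{Q_I},\qquad z\in Q_I .
\]
\end{lem}

\begin{proof}
Write $D:=D_I$ and $g:=b-\avg{b}_D$. For $z\in Q_I$ and $w\in D$, the number
$u:=(z-\overline w)/(z-\overline{c_I})$ satisfies $|u-1|\le2\delta$, because
$|z-\overline{c_I}|\ge|I|/2$. The ratio $K(z,w)/K(z,c_I)$ equals $u^{-s}$ or
$|u^{-s}|$, so it has the form $1+e(z,w)$ with $|e(z,w)|\le\frac14$. Since
$\avg{g}_D=0$,
\[
F(z):=\frac{h(z)}{A_\alpha(D)K(z,c_I)}
=g(z)+\frac1{A_\alpha(D)}\int_D\big(g(z)-g(w)\big)e(z,w)\,dA_\alpha(w).
\]
Hence
\[
\tfrac34|g(z)|\le|F(z)|+\tfrac14\avg{|g|}_D,\qquad z\in Q_I .
\]
Averaging over $z\in D$ gives $\avg{|g|}_D\le2\avg{|F|}_D$, and so
$|g|\le\frac43|F|+\frac23\avg{|F|}_D$ on $Q_I$. Finally,
$A_\alpha(D)\simeq A_\alpha(Q_I)\simeq|z-\overline{c_I}|^s$ for $z\in Q_I$.
Thus $|F|\simeq|h|$ on $Q_I$, and $\avg{|F|}_D\lesssim\avg{|h|}_{Q_I}$.
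\end{proof}

\subsection{Sufficiency}

Let $b\in\mathrm{BMOA}_\nu$. Lemma \ref{upper} with
$d\rho=\|b\|_{\BMO_\nu}\nu\,dA_\alpha$ and Tonelli's theorem give
\[
\int_{\R^2_+}|b(z)-b(w)|\,k(z,w)|f(w)|\,dA_\alpha(w)
\lesssim\|b\|_{\BMO_\nu}\,P_\alpha^+\big(\nu P_\alpha^+|f|\big)(z).
\]
Since $\nu^2\lambda=\mu$, two applications of Theorem \ref{BB} yield
\begin{equation}\label{twice}
\big\|P_\alpha^+\big(\nu P_\alpha^+|f|\big)\big\|_{L^2(\lambda)}
\lesssim[\lambda]_{\calB_2}\big\|P_\alpha^+|f|\big\|_{L^2(\mu)}
\lesssim[\lambda]_{\calB_2}[\mu]_{\calB_2}\|f\|_{L^2(\mu)} .
\end{equation}
This is the upper bound. It also shows that the integral defining $[b,T]f$
converges absolutely almost everywhere for every $f\in L^2(\mu)$.

\subsection{Necessity}

Let $Q:=Q_I$ and $M:=([\mu]_{\calB_2}[\lambda]_{\calB_2})^{1/2}$. By the
Cauchy--Schwarz inequality,
$1\le\avg{\nu}_Q\avg{\nu^{-1}}_Q
\le\avg{\nu}_Q\avg{\mu^{-1}}_Q^{1/2}\avg{\lambda}_Q^{1/2}$. Multiplying by
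$\mu(Q)^{1/2}\lambda^{-1}(Q)^{1/2}$, we obtain the standard inequality
\begin{equation}\label{bloom}
\mu(Q)^{1/2}\lambda^{-1}(Q)^{1/2}\lesssim M\nu(Q).
\end{equation}
Suppose that $[b,T]$ is bounded, and let $h$ be as in Lemma \ref{lower}. That
lemma shows that $b$ is integrable on $Q$ and that
\[
\int_Q\big|b-\avg{b}_Q\big|\,dA_\alpha
\le2\int_Q\big|b-\avg{b}_{D_I}\big|\,dA_\alpha
\lesssim\int_Q|h|\,dA_\alpha\le\|h\|_{L^2(\lambda)}\,\lambda^{-1}(Q)^{1/2}.
\]
Together with \eqref{bloom}, this gives
\begin{equation}\label{test}
\Omega(I)\lesssim M\,\big\|[b,T]f_I\big\|_{L^2(\lambda)},
\qquad f_I:=\mu(Q_I)^{-1/2}\one_{D_I}.
\end{equation}
As $\|f_I\|_{L^2(\mu)}\le1$, the lower bound follows, and Theorem
\ref{bounded} is proved. \qed

\medskip
Note that \eqref{test} holds for every interval $I$, and that its proof does
not use the analyticity of $b$.

\section{Proof of Theorem \ref{compact}}\label{s:3}

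\subsection{Sufficiency}

As in \cite{LaLi,HLW}, we write the commutator as a small operator plus a
compact one. Here the splitting comes directly from Lemma \ref{upper}.

Let $b\in\mathrm{VMOA}_\nu$ and $\varepsilon>0$. The family
$\mathcal F:=\{I\in\calD:\Omega(I)>\varepsilon\}$ is finite, because on it
$|I|$ is bounded below and $|c_I|\ge|I|/2$ is bounded above. Apply Lemma
\ref{upper} to the measure $\rho$ obtained from $\varepsilon\nu\,dA_\alpha$ by
adding a point mass $m_I:=\Omega(I)\nu(Q_I)$ at $c_I$ for each
$I\in\mathcal F$. We find that the kernel $G$ of $[b,T]$ satisfies
$|G|\lesssim\varepsilon U+V$, where $U$ is the kernel of
$P_\alpha^+\nu P_\alpha^+$ and
\[
V(z,w):=\sum_{I\in\mathcal F}m_I\,k(z,c_I)\,k(c_I,w).
\]
For $w\in Q_I$ and any $z$ we have $|z-\overline w|\le3|z-\overline{c_I}|$.
Hence $A_\alpha(Q_I)\,k(\cdot,c_I)\lesssim P_\alpha^+\one_{Q_I}$, and Theorem
\ref{BB} shows that $k(\cdot,c_I)\in L^2(\lambda)\cap L^2(\mu^{-1})$. Therefore
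\begin{equation}\label{HS}
\iint V(z,w)^2\lambda(z)\mu^{-1}(w)\,dA_\alpha(z)\,dA_\alpha(w)<\infty .
\end{equation}
Now split $G=G\one_{\{V\le\varepsilon U\}}+G\one_{\{V>\varepsilon U\}}$. The
first kernel is $O(\varepsilon U)$, so by \eqref{twice} it defines an operator
from $L^2(\mu)$ to $L^2(\lambda)$ of norm $O(\varepsilon M^2)$. The second is
$O(V)$, so by \eqref{HS} it defines a Hilbert--Schmidt operator. Thus $[b,T]$
is a norm limit of compact operators.

\subsection{Necessity}

Let $[b,T]$ be compact, so that $b\in\mathrm{BMOA}_\nu$ by Theorem
\ref{bounded}. Take any intervals $I_n$ with $|I_n|\to0$ or
$|c_{I_n}|\to\infty$. If $w\in D_I$, then $\im w<|I|$ and $|c_I|\le2|w|$, so
each point belongs to only finitely many of the discs $D_{I_n}$. By dominated
convergence, for every $g\in L^2(\mu)$,
\[
\Big|\int f_{I_n}\overline g\,\mu\,dA_\alpha\Big|
\le\|g\one_{D_{I_n}}\|_{L^2(\mu)}\longrightarrow0 .
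\]
So $f_{I_n}\to0$ weakly in $L^2(\mu)$, and compactness gives
$\|[b,T]f_{I_n}\|_{L^2(\lambda)}\to0$. By \eqref{test}, $\Omega(I_n)\to0$. \qed

\section{The case of non-analytic symbols}\label{s:4}

The quantity $N$ is the Bergman analog of a known form of Bloom's condition;
see \cite{HoLW,IPT}. In \cite{IPT} such conditions are connected with matrix
weights, whose Bergman theory is due to Aleman and Constantin \cite{AC}. We
argue directly, adding to Section \ref{s:2} the splitting of the symbol used in
\cite{BBCZ,Zhu,HLW}.

For $\sigma\in\calB_2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sigma(Q_I)\avg{|h|}_{Q_I}^2\lesssim\int_{Q_I}|h|^2\sigma\,dA_\alpha .
\end{equation}
Applying this on $Q_{2I}$ with $h=\one_{Q_I^{up}}$, we get
\begin{equation}\label{doubling}
\sigma(Q_I^{up})\simeq\sigma(W_I)\simeq\sigma(Q_{2I}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
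\emph{Necessity.} Write $\|[b,T]\|$ for the norm from $L^2(\mu)$ to
$L^2(\lambda)$. By Lemma \ref{lower} and \eqref{CS},
\[
\int_{Q_I}\big|b-\avg{b}_{D_I}\big|^2\lambda\,dA_\alpha
\lesssim\big\|[b,T]\one_{D_I}\big\|_{L^2(\lambda)}^2\le\|[b,T]\|^2\mu(Q_I).
\]
Since $\overline{K(z,w)}=K(w,z)$, the adjoint of $[b,T]$ for the
$dA_\alpha$-pairing is $-[\overline b,T]$. It maps $L^2(\lambda^{-1})$ to
$L^2(\mu^{-1})$ with the same norm. So the last estimate also holds with
$(\mu,\lambda)$ replaced by $(\lambda^{-1},\mu^{-1})$, and
$N(Q_I)\lesssim\|[b,T]\|$. Moreover, $N(W_I)\lesssim N(Q_{2I})$ by
\eqref{doubling}.

\emph{Sufficiency.} By homogeneity, it is enough to show that
$\|[b,T]\|\lesssim1$ when $\sup_IN(W_I)<1$. Choose $a_I\in\C$ for which the sum
in the definition of $N(W_I)^2$ is less than $1$. Fix a smooth function $\phi$
with compact support in $D(0,\frac12)$ and $\int\phi\,dA=1$, and set
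\[
b_1(z):=\frac1{(\im z)^2}\int\phi\Big(\frac{\zeta-z}{\im z}\Big)b(\zeta)\,dA(\zeta),
\qquad b_2:=b-b_1 .
\]
For $z\in Q_I^{up}$ the integrand is supported in $W_I$, and so
\begin{equation}\label{smooth}
|b_1(z)-a_I|+|I|\,|\nabla b_1(z)|
\lesssim\frac1{|I|^{s}}\int_{W_I}|b-a_I|\,dA_\alpha,\qquad z\in Q_I^{up}.
\end{equation}

We first treat $b_1$. By the Cauchy--Schwarz inequality and \eqref{bloom}, the
integral in \eqref{smooth} is at most
$\mu(W_I)^{1/2}\lambda^{-1}(W_I)^{1/2}\lesssim\nu(Q_{2I})$. Given $\xi=x+it$,
take $I$ centered at $x$ with $|I|=3t/2$. Then $\xi\in Q_I^{up}$, and
\[
|\nabla b_1(\xi)|\lesssim t^{-s-1}\nu(\{\zeta:|\xi-\overline\zeta|\le6t\}).
\]
Step II in the proof of Lemma \ref{upper} uses only a gradient bound of this
form. Hence \eqref{kernel} holds for $b_1$ with $d\rho=\nu\,dA_\alpha$, and
$\|[b_1,T]\|\lesssim1$ by \eqref{twice}.

For $b_2$, we combine \eqref{smooth} with \eqref{CS}, applied on $Q_{2I}$ to
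$h=(b-a_I)\one_{W_I}$, and then use \eqref{doubling}:
\[
\int_{Q_I^{up}}|b_2|^2\lambda\,dA_\alpha
\lesssim\int_{W_I}|b-a_I|^2\lambda\,dA_\alpha\le\mu(W_I)\lesssim\mu(Q_I^{up}).
\]
Also $k(z,w)\simeq k(z',w)$ for $z,z'\in Q_I^{up}$ and all $w$, so the values
of $P_\alpha^+|f|$ on $Q_I^{up}$ are comparable to each other. The sets
$Q_I^{up}$, $I\in\calD^1$, tile $\R^2_+$ up to a null set. Summing over them
and using Theorem \ref{BB}, we obtain
\[
\big\|b_2P_\alpha^+|f|\big\|_{L^2(\lambda)}
\lesssim\big\|P_\alpha^+|f|\big\|_{L^2(\mu)}\lesssim\|f\|_{L^2(\mu)} .
\]
The same argument applies to the pair $(\lambda^{-1},\mu^{-1})$, and by duality
it gives $\|P_\alpha^+|b_2f|\|_{L^2(\lambda)}\lesssim\|f\|_{L^2(\mu)}$. Since
$|[b_2,T]f|\le|b_2|P_\alpha^+|f|+P_\alpha^+|b_2f|$, we conclude that
$\|[b_2,T]\|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{oneweight}]
Put $N_0(I)^2:=\inf_{a\in\C}A(W_I)^{-1}\int_{W_I}|b-a|^2\,dA$. Theorem
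\ref{general} for $\alpha=0$ and $\mu=\lambda=1$ shows that
$\sup_IN_0(I)\simeq\|b\|_{\BMO^2}$.

Now let $\mu=\lambda=\sigma$. On $W_I$ we have $dA_\alpha\simeq|I|^\alpha dA$,
and $\sigma(W_I)\sigma^{-1}(W_I)\lesssim A_\alpha(W_I)^2$. The Cauchy--Schwarz
inequality therefore gives $N_0(I)\lesssim N(W_I)$. If $\sigma$ has bounded
hyperbolic oscillation, then its values on $W_I$ are comparable, since $W_I$ is
covered by a chain of boundedly many overlapping sets $Q_J^{up}$. In that case
$N(W_I)\simeq N_0(I)$. Both inequalities now follow from Theorem
\ref{general}.

The last assertion follows from a variant of the example in
\cite[Section 4.2]{HLW}. Let $b(z):=|z-i|^{-1/2}\one_{D(i,1/2)}(z)$ and
$\sigma:=1+b^2$. The function $b^2$ is integrable, and only boxes with
$|I|>\frac12$ meet $D(i,\frac12)$. Hence $b\in\BMO^2$ and $\sigma\in\calB_2$.
However, $|b-a|^2\sigma$ is not integrable near $i$ for any $a\in\C$, so
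$[b,T]$ is unbounded on $L^2(\sigma)$ by Theorem \ref{general}.
\end{proof}

\end{document}
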